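\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}
\swapnumbers
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\DeclareMathOperator{\E}{{\mathbb E}}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\A}{\mathsf A}
\newcommand{\cR}{\mathcal R}
\newcommand{\cL}{\mathcal L}
\newcommand{\cG}{\mathcal G}
\newcommand{\wh}{\widehat}
\newcommand{\ts}{t_{\mathfrak s}}
\newcommand{\tw}{t_{\mathfrak w}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\abs}[1]{\lvert #1\rvert}

\begin{document}
\title{Sharp oracle inequalities and the dimension barrier\\ for early stopping in statistical inverse problems}
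\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For linear inverse problems $Y=\A\mu+\delta\xi$ with Gaussian white noise in dimension $D$, Blanchard, Hoffmann and Rei{\ss} proved an oracle inequality in strong norm for the discrepancy principle. It holds up to a constant factor, for part of the signals, and only beyond a burn-in time that grows with $D$. We show that early stopping, followed by a choice among the earlier iterates, attains $1+\eps$ times the oracle risk for every signal and every monotone filter, with a remainder free of $D$.

For the Landweber method with singular values of order $i^{-p}$, $p>1/2$, we determine the exact barrier for stopping times based on the residuals. The necessary and sufficient burn-in is of order $D^{p(2p-1)/((p+1)(4p-1))}$ iterations, in place of $D^p$, and beyond it a stopping time attains the factor $1+\eps$. For $p\le1/2$ a bounded burn-in suffices. The proofs use a modified risk estimate, polynomial extrapolation of the residuals and a quadrature formula on the spectrum.
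\end{abstract}

\noindent{\it Key words and phrases:} Linear inverse problems. Early stopping. Sharp oracle inequality. Landweber iteration. Lower bounds.\\
\noindent{\it AMS subject classification:} 65J20, 62G05.

\section{Introduction and main results}

\subsection{Motivation}

\subsubsection*{Linear inverse problems under white noise}
After discretisation, a statistical inverse problem consists in estimating $\mu\in\R^D$ from
\[
Y=\A\mu+\delta\xi ,
\]
where $\A$ is a known invertible but ill-conditioned matrix, $\delta>0$ is a known noise level and $\xi$ is standard Gaussian. The dimension $D$ is set by the discretisation. It is usually much larger than the number of coefficients of $\mu$ that can be recovered.

\subsubsection*{Regularisation by stopping}
A regularisation method produces a path $(\wh\mu^{(t)})_{t\ge0}$ along which the bias decreases, while the variance and the computing time increase. The main example is the Landweber iteration
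\begin{equation}\label{eq:LW}
\wh\mu^{(0)}=0,\qquad \wh\mu^{(m+1)}=\wh\mu^{(m)}+\A^\ast(Y-\A\wh\mu^{(m)}).
\end{equation}
One would like to follow the path not much further than necessary and to return an index $\wh t$ with
\begin{equation}\label{eq:ideal}
\E\big[\norm{\wh\mu^{(\wh t)}-\mu}^2\big]\le(1+\eps)\inf_{t\ge0}\E\big[\norm{\wh\mu^{(t)}-\mu}^2\big]+C_\eps\delta^2\quad\text{for all }\mu,
\end{equation}
where $C_\eps$ does not depend on $D$. Some additive term is needed because the infimum vanishes at $\mu=0$. We study when \eqref{eq:ideal} can be achieved, how many iterations it takes, and what is lost if the last iterate must be returned.

\subsection{Earlier work on oracle adaptation and early stopping}

Blanchard, Hoffmann and Rei{\ss} \cite{BHR} analyse the discrepancy principle for general spectral filters. Their main theorem, recalled as Theorem \ref{thm:BHR} below, differs from \eqref{eq:ideal} in three ways. The leading factor is an unspecified constant. The oracle inequality is obtained only for signals whose weakly balanced oracle precedes the strongly balanced one or, for the Landweber method, for a class of slowly decaying signals; see also the recent account by Ziebell {\it et al.} \cite{Z}. Finally, the oracle is restricted to times at which the weak variance exceeds $\sqrt D\delta^2$. They suggest a second selection step among the computed iterates and leave its analysis open.

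More is known for the truncated singular value decomposition (SVD). There the threshold $\sqrt D$ is necessary for residual-based stopping times, and a two-step procedure is adaptive \cite{BHR2}. Stankewitz \cite{S} removes the threshold by smoothing the residuals, and Jahn \cite{J} obtains an oracle inequality in probability by adapting the discretisation. These bounds hold up to constant factors. For other methods, Jin and Math\'e \cite{JM} prove an oracle inequality for a Raus--Gfrerer rule, with a logarithmic loss and under a self-similarity condition on the signal. Minimax rates are obtained by Celisse and Wahl \cite{CW} and by Nguyen and M\"ucke \cite{NM} for smoothed and multiscale discrepancy principles in kernel regression, and by Li and Werner \cite{LW} for a Lepski-type rule. Hucker and Rei{\ss} \cite{HR} treat conjugate gradients, again above the threshold $\sqrt D$.

Leading constants close to one are known for rules that inspect the whole path, see Kneip \cite{K} for direct problems and Cavalier {\it et al.} \cite{CGPT} and Golubev \cite{G} for inverse problems. The penalised oracle in \cite{G}, however, contains a term of order at least $\delta^2m\sqrt D$ after $m$ Landweber steps. Golubev points out the same difficulty for Tikhonov regularisation. For these two methods, \eqref{eq:ideal} therefore seems to be new even without a constraint on the computation.

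\subsection{Mathematical setting}

As in \cite{BHR}, the analysis is carried out in the SVD basis, where
\[
Y_i=\lambda_i\mu_i+\delta\xi_i,\qquad \wh\mu^{(t)}_i=\gamma_i^{(t)}\lambda_i^{-1}Y_i,\qquad i=1,\dots,D,
\]
with $1\ge\lambda_1\ge\dots\ge\lambda_D>0$. Each filter $t\mapsto\gamma_i^{(t)}$ is continuous and nondecreasing, vanishes at $t=0$ and tends to $1$ as $t\to\infty$. Put $r_i^{(t)}=1-\gamma_i^{(t)}$ and $v_i^{(t)}=\delta^2(\gamma_i^{(t)}/\lambda_i)^2$. The strong and weak squared biases and variances are
\[
B_t^2=\sum_i(r_i^{(t)}\mu_i)^2,\quad V_t=\sum_iv_i^{(t)},\quad
B_{t,\lambda}^2=\sum_i(r_i^{(t)}\lambda_i\mu_i)^2,\quad V_{t,\lambda}=\sum_i\lambda_i^2v_i^{(t)}.
\]
We denote the loss and the risk by
\[
\cL_t=\norm{\wh\mu^{(t)}-\mu}^2,\qquad \cR_t=B_t^2+V_t .
\]
For a random time $T$, $\cR_T$ is the function $t\mapsto\cR_t$ evaluated at $T$.

Our general bound needs no further hypothesis. It takes the form \eqref{eq:ideal} under a doubling condition.

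\begin{assumption}[{\bf D}]
The filters $\gamma_i^{(t)}$ are nonincreasing in $i$, and $\lambda_{\lceil i/2\rceil}\le C_\lambda\lambda_i$ for all $i$.
\end{assumption}

For comparison we recall the framework of \cite{BHR}. Fix $1\le C_\circ<\sqrt D$, let $t_\circ$ be the first time with $V_{t,\lambda}=C_\circ\sqrt D\delta^2$, and define the balanced oracles
\[
\tw=\inf\{t\ge t_\circ:B_{t,\lambda}^2\le V_{t,\lambda}\},\qquad \ts=\inf\{t\ge t_\circ:B_t^2\le V_t\}.
\]
Then $\cR_{\ts}\le2V_{\ts}\le2\inf_{t\ge t_\circ}\cR_t$. The discrepancy principle is
\[
\tau_{\rm dp}=\inf\{t\ge t_\circ:\norm{Y-\A\wh\mu^{(t)}}^2\le\kappa\},\qquad\abs{\kappa-D\delta^2}\le C_\kappa\sqrt D\delta^2,\quad C_\kappa<C_\circ.
\]

\begin{assumption}[{\bf H}]
We have $\gamma_i^{(t)}=g(t,\lambda_i)$ with $g$ nondecreasing in both arguments. For $t\ge t'\ge t_\circ$ the ratio $(1-g(t',\lambda))/(1-g(t,\lambda))$ is nondecreasing in $\lambda\in(0,1]$, and
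\begin{equation}\label{eq:R3}
\beta_-\min((t\lambda)^\rho,1)\le g(t,\lambda)\le\min(\beta_+(t\lambda)^\rho,1).
\end{equation}
For some integer $2\le L\le D$ and all $L\le k\le D$ we have
$L^{-1/\nu_-}\lambda_{\lceil k/L\rceil}\le\lambda_k\le L^{-1/\nu_+}\lambda_{\lfloor k/L\rfloor}$.
All constants are positive and $\rho>\max(\nu_+,1+\nu_+/2)$.
\end{assumption}

Assumption {\bf(H)} implies {\bf(D)} with $C_\lambda=L^{1/\nu_-}$.

\begin{theorem}[{\cite[Proposition 2.6, Lemma 2.7, Theorem 3.5]{BHR}}]\label{thm:BHR}
Under {\bf(H)} there is $\pi_V\ge1$ such that for $t\ge t'\ge t_\circ$
\begin{equation}\label{eq:transfer}
V_t\lesssim(V_{t,\lambda}/V_{t',\lambda})^{\pi_V}V_{t'},\qquad V_t\asymp(t\wedge\lambda_D^{-1})^2V_{t,\lambda}.
\end{equation}
Moreover,
\begin{equation}\label{eq:BHR}
\E[\cL_{\tau_{\rm dp}}]\lesssim
\begin{cases}\cR_{\ts}&\text{if }\tw\le\ts,\\
(\tw\wedge\lambda_D^{-1})^2(B_{\tw,\lambda}^2+V_{\tw,\lambda})&\text{if }\tw\ge\ts.\end{cases}
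\end{equation}
The constants depend only on $C_\circ$, $C_\kappa$ and those in {\bf(H)}.
\end{theorem}

This theorem is used only in Section \ref{sec:H}.

\subsection{Overview of main results}

Section \ref{sec:tools} provides two tools that hold for all filters and spectra. One is a risk estimate whose fluctuations do not grow with $D$. The other is a test which certifies that little can be gained by continuing.

In Section \ref{sec:oracle} they are combined into a stopping rule $T$ and an index $\wh t\le T$. Theorem \ref{thm:main} proves \eqref{eq:ideal} under {\bf(D)}. For an arbitrary spectrum it gives the same bound with a logarithmic term, which cannot be dispensed with. Under {\bf(H)}, the rule $T$ is of the order of $\ts$ at most and, without any second step, satisfies the first bound in \eqref{eq:BHR} for \emph{all} signals (Theorem \ref{thm:H}). For Landweber and similar methods the latter is also true of $\tau_{\rm dp}$ (Proposition \ref{prop:dp}).

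Section \ref{sec:LW} determines what stopping times based on the residuals can achieve for the Landweber method with $\lambda_i\asymp i^{-p}$. Let $p>1/2$, which is the range covered by {\bf(H)}. The time $t_\circ$ then corresponds to about $D^p$ iterations and to a strong variance of order $\delta^2D^{p+1/2}$. Theorem \ref{thm:upper} gives a stopping time $\tau$ with
\[
\E[\cL_\tau]\le(1+\eps)\inf_{m\ge0}\cR_m+C_\eps\,\delta^2D^{\frac{4p^2-1}{2(p+1)(4p-1)}}\quad\text{for all }\mu,
\]
whose burn-in is of order $D^{\frac{p(2p-1)}{(p+1)(4p-1)}}$ iterations. An earlier iterate of the same run satisfies \eqref{eq:ideal}. Theorem \ref{thm:lower} shows that both exponents are optimal, even if $1+\eps$ is replaced by any constant. Both are smaller than $1/2$ for every $p$. For $p=1$ the burn-in drops from $D$ to $D^{1/6}$ and the remainder from $\delta^2D^{3/2}$ to $\delta^2D^{1/4}$.

We assume throughout that $\delta$ is known, and numerical constants are not optimised. No rule uses singular vectors. The rule of Section \ref{sec:LW} does use the singular values and exact arithmetic: it identifies the information contained in the residuals, and we make no claim about its numerical stability.

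\section{Bounds along the regularisation path}\label{sec:tools}

From now on $\eps=1/Q$, where the integer $Q$ exceeds a sufficiently large universal constant. The letter $C$, without index or prime, denotes universal constants. We use the following standard deviation bounds, proved in Appendix \ref{app:conc}.

\begin{lemma}\label{lem:conc}
Let $x\ge0$.
\begin{enumerate}
\item[(a)] If $X=\sum_i(c_i+\sigma_i\xi_i)^2$ with $\max_i\sigma_i^2\le v$, then for $\eta\in(0,1]$
\[\E\big[(\abs{X-\E X}-\eta\E X-x)_+\big]\le 8v\eta^{-1}e^{-\eta x/(4v)}.\]
\item[(b)] If $S=\sum_iw_i(\delta^{-2}Y_i^2-1)$ with $w_i\ge0$ and $\norm w\le\omega$, then for either sign
\[P\big(\pm(S-\E S)\ge\tfrac12\E S+x\big)\le2e^{-x/(8\omega)}.\]
\end{enumerate}
\end{lemma}

\subsection{A dimension-free risk estimate}

The unbiased estimate of $\cR_t-\norm\mu^2$ gives $Y_i^2$ the weight $(1-(r_i^{(t)})^2)/\lambda_i^2$. For Landweber and Tikhonov filters this weight does not vanish as $\lambda_i\to0$, which causes fluctuations of order $\sqrt D$. We cancel its linear part in $\gamma_i^{(t)}$, in the manner of Richardson extrapolation. Put
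\[
a(\gamma)=1-(1-\gamma)^2-\frac{1-(1-\gamma)^{2Q}}{Q},\qquad
U_t=V_t-\sum_{i=1}^Da(\gamma_i^{(t)})\frac{Y_i^2-\delta^2}{\lambda_i^2}.
\]
Since $a'(\gamma)=2(1-\gamma)(1-(1-\gamma)^{2Q-2})$, we have on $[0,1]$
\begin{equation}\label{eq:a}
0\le a'(\gamma)\le\min\big(2(1-\gamma),4Q\gamma\big).
\end{equation}
The modification changes the squared bias by a factor between $1-\eps$ and $1$:
\begin{equation}\label{eq:EU}
\E U_t+(1-\eps)\norm\mu^2=\cR_t-\eps\sum_i(r_i^{(t)})^{2Q}\mu_i^2\in[(1-\eps)\cR_t,\cR_t].
\end{equation}
The stochastic error will be measured by the nondecreasing function
\[
\Pi_t=72\,\eps^{-3}\bar\delta^2s_t^2\log(s_t/\eps),\qquad
\bar\delta=\delta/\lambda_1,\qquad s_t=1\vee\max_i\frac{\lambda_1\gamma_i^{(t)}}{\lambda_i}.
\]
Thus $\bar\delta^2s_t^2$ is the largest variance of a single coordinate of $\wh\mu^{(t)}$, or $\bar\delta^2$ if that is larger.

\begin{proposition}\label{prop:unif}
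For every $\mu$ and every $u\ge0$ there is a random variable $\Xi\ge0$ with $\E\Xi\le C(\eps\cR_u+\Pi_u)$ such that, simultaneously for all $t,t'\ge0$,
\begin{align}
\cL_t&\le(1+C\eps)\cR_t+4\Pi_t+\Xi,\label{eq:loss}\\
\cR_t-\cR_{t'}&\le U_t-U_{t'}+C\eps(\cR_t+\cR_{t'})+2\Pi_t+2\Pi_{t'}+\Xi.\label{eq:crit}
\end{align}
\end{proposition}

\begin{proof}
By rescaling, with the filters kept fixed, we may assume $\delta=\lambda_1=1$. All quantities extend continuously to $t=\infty$. Put
\[
\bar\cR_t=1+\cR_t,\qquad Z_t=\sum_ia(\gamma_i^{(t)})\lambda_i^{-2}Y_i^2,\qquad\bar Z_t=Z_t-\E Z_t=\E U_t-U_t .
\]
Let $t\le t'$. By \eqref{eq:a} and $(y-z)^2\le\abs{y^2-z^2}$ for $y,z\ge0$, both $Z_{t'}-Z_t$ and $2Q\norm{\wh\mu^{(t')}-\wh\mu^{(t)}}^2$ have the form in Lemma \ref{lem:conc}(a) with $v=2Qs_{t'}^2$, and their expectations are at most
\begin{equation}\label{eq:incr}
2Q(B_t^2-B_{t'}^2+V_{t'}-V_t).
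\end{equation}

{\it A net.} The functions $1+B_t^2$, $1+V_t$ and $s_t^2$ are continuous, monotone and bounded, with values in $[1,\bar\cR_t]$. For each of them and each level $(1+\eps^2)^l$, $l=0,1,\dots$, that it attains, choose one time at which it does so. Together with $0$ and $\infty$, these times form a finite set $\mathcal N$. Between consecutive points of $\mathcal N$ each function varies by a factor of at most $1+\eps^2$. Summing three geometric series gives
\begin{equation}\label{eq:netsum}
\sum_{t\in\mathcal N}\bar\cR_t^{-1}\le2+3(1+\eps^{-2})\le4\eps^{-2}.
\end{equation}

{\it Bounds on the net.} To $t\in\mathcal N$ attach the variables $\cL_t$, $\abs{Z_t-Z_u}$ and, if $t$ has a predecessor $t^\flat$ in $\mathcal N$, $2Q\norm{\wh\mu^{(t)}-\wh\mu^{(t^\flat)}}^2$. Each such variable $X$ has $\E X\le2Q(\bar\cR_t+\bar\cR_u)$. Apply Lemma \ref{lem:conc}(a) with $s=s_{t\vee u}$, $v=2Qs^2$, $\eta=\eps^2$ and $x=\eps\bar\cR_t+\Pi_{t\vee u}$. With $y=4v/\eta=8\eps^{-3}s^2$, the resulting bound is
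\[
2ye^{-x/y}\le\frac{2y^2}{\eps\bar\cR_t}\Big(\frac\eps s\Big)^9\le\frac{128\eps^2}{\bar\cR_t}.
\]
Let $\Xi_0$ be the sum of all the corresponding positive parts. Then $\E\Xi_0\le C$ by \eqref{eq:netsum}, and each $X$ attached to $t\in\mathcal N$ satisfies
\begin{equation}\label{eq:onnet}
\abs{X-\E X}\le3\eps(\bar\cR_t+\bar\cR_u)+\Pi_{t\vee u}+\Xi_0 .
\end{equation}

{\it Intermediate times.} Let $t_-\le t\le t_+$ with $t_-,t_+$ consecutive in $\mathcal N$. Then $\bar\cR_{t_\pm}\le(1+\eps^2)\bar\cR_t$ and $\Pi_{t_+}\le(1+\eps^2)^2\Pi_t$. Hence the right-hand side of \eqref{eq:onnet} at $t_\pm$ is at most
\[
G_t=4\eps(\bar\cR_t+\bar\cR_u)+\tfrac32(\Pi_t+\Pi_u)+\Xi_0 .
\]
For the pair $(t_-,t_+)$ the quantity \eqref{eq:incr} is at most $4\eps\bar\cR_t$. From $Z_{t_-}\le Z_t\le Z_{t_+}$ we therefore get
\[
\abs{\bar Z_t-\bar Z_u}\le G_t+4\eps\bar\cR_t .
\]
The monotonicity of the filters also gives
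\[
\cL_t\le(1+\eps)\cL_{t_-}+2Q\norm{\wh\mu^{(t_+)}-\wh\mu^{(t_-)}}^2\le(1+C\eps)\bar\cR_t+(2+\eps)G_t .
\]
In view of \eqref{eq:EU} and $\Pi_u\ge1$, both claims follow with $\Xi=C(\Xi_0+\eps\cR_u+\Pi_u)$.
\end{proof}

\subsection{A test for stopping}

Let $t_1<t_2<\cdots$ be checkpoints with $V_{t_1}>0$, and let $w^{(k)}\in\R^D$ be deterministic weights such that
\begin{align}
&w_i^{(k)}\ge\eps^{-2}(r_i^{(t_k)})^2\,v_i^{(u)}/V_u\quad\text{for all $i$ and all }u\ge t_k,\tag{W1}\label{W1}\\
&\norm{w^{(k)}}\le\omega_k,\qquad\textstyle\sum_{k\ge1}\omega_k\le1.\tag{W2}\label{W2}
\end{align}
Define
\begin{equation}\label{eq:T}
S_k=\sum_iw_i^{(k)}(\delta^{-2}Y_i^2-1),\quad b_k=\E S_k,\quad\wh k=\min\{k:S_k\le1\},\quad T=t_{\wh k}.
\end{equation}
By \eqref{W2} we have $S_k\to0$, so $\wh k$ is finite.

\begin{proposition}\label{prop:stop}
For all $\mu$ and $u\ge0$ we have $\E[\cR_{T\wedge u}]\le(1+6\eps)^2\cR_u$. If $b_k\le1/2$, then $P(\wh k>k)\le2e^{-1/(32\omega_k)}$.
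\end{proposition}

\begin{proof}
Let $t_k\le u$. We split $r^{(t_k)}=r^{(t_k)}r^{(u)}+r^{(t_k)}\gamma^{(u)}$, as is customary for ordered filters \cite{G,JM}. The triangle inequality and \eqref{W1} give
\[
B_{t_k}\le B_u+\Big(\delta^{-2}\sum_i(r_i^{(t_k)})^2v_i^{(u)}\lambda_i^2\mu_i^2\Big)^{1/2}\le B_u+\eps(V_ub_k)^{1/2}.
\]
Since $V_{t_k}\le V_u$, it follows that $\cR_{T\wedge u}\le(1+\eps b_{\wh k}^{1/2})^2\cR_u$. From $S_{\wh k}\le1$ we get $b_{\wh k}\le2+2\sum_k(b_k/2-S_k)_+$. By Lemma \ref{lem:conc}(b) the $k$-th summand has mean at most $16\omega_k$. Thus $\E b_{\wh k}\le34$, and Jensen's inequality yields the first claim. The second is Lemma \ref{lem:conc}(b) with $x=1/4$.
\end{proof}

\section{The oracle property for all signals}\label{sec:oracle}

\subsection{A sharp inequality for general filters}

Put
\[
\Lambda=\sup_{i,\ t:V_t>0}\frac{v_i^{(t)}(V_{t,\lambda}+\lambda_i^2V_t)}{\delta^2V_t}\in[1,D+1].
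\]

\begin{lemma}\label{lem:D}
Under {\bf(D)} we have, for all $i$ and $t$,
\[
i\,v_i^{(t)}\le2C_\lambda^2V_t,\qquad\Lambda\le2C_\lambda^2+2,\qquad\Pi_t\le\eps V_t+C'\bar\delta^2,
\]
where $C'$ depends only on $\eps$ and $C_\lambda$.
\end{lemma}

\begin{proof}
For $\lceil i/2\rceil\le j\le i$ we have $v_j^{(t)}\ge C_\lambda^{-2}v_i^{(t)}$, which gives the first bound. The second follows from it, $V_{t,\lambda}\le i\delta^2+\lambda_i^2V_t$ and $\lambda_i^2v_i^{(t)}\le\delta^2$. For the third we may assume $s_t>1$, so that $\bar\delta^2s_t^2=v_i^{(t)}\le2C_\lambda^2V_t/i$ for some $i$. Also $s_t\le\lambda_1/\lambda_i\le C_\lambda^{\lceil\log_2i\rceil}$. If $i$ exceeds a threshold depending on $\eps$ and $C_\lambda$, these two bounds give $\Pi_t\le\eps V_t$. Otherwise $s_t$ is bounded and $\Pi_t\le C'\bar\delta^2$.
\end{proof}

The function
\[
\omega(t)=\Lambda\eps^{-2}\delta^2V_{t,\lambda}^{-1}\Big(\sum_i(r_i^{(t)})^4\Big)^{1/2}
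\]
decreases continuously from $\infty$ to $0$. Let $t_k$ be the first time with $\omega(t_k)=2^{-k}$, and put
\begin{equation}\label{eq:weights}
w_i^{(k)}=\frac{\Lambda\eps^{-2}\delta^2(r_i^{(t_k)})^2}{V_{t_k,\lambda}+\lambda_i^2V_{t_k}} .
\end{equation}
Then \eqref{W1} holds by the definition of $\Lambda$ and the monotonicity of the variances, and \eqref{W2} holds with $\omega_k=2^{-k}$. Define $T$ by \eqref{eq:T}, and let $\wh t$ be the smallest minimiser of $U_t+6\Pi_t$ over $[0,T]$.

Up to centring and scaling, $S_k$ is the quadratic form of $(V_{t_k,\lambda}I+V_{t_k}\A\A^\ast)^{-1}$ at the residual $Y-\A\wh\mu^{(t_k)}$. This damping is borrowed from the Raus--Gfrerer rule, see \cite{JM}, and costs one Tikhonov system per checkpoint. Since $a(\gamma)/\gamma^2$ is a polynomial, the random part of $U_t$ requires $O(Q)$ applications of the method at time $t$.

\begin{theorem}\label{thm:main}
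For all filters, all singular values, all $D$, $\delta$ and $\mu$,
\begin{equation}\label{eq:main}
\E\big[\norm{\wh\mu^{(\wh t)}-\mu}^2\big]\le\inf_{t\ge0}\big\{(1+C\eps)\cR_t+C\Pi_t\big\}.
\end{equation}
Under {\bf(D)} this gives, with $C'$ depending only on $\eps$ and $C_\lambda$,
\begin{equation}\label{eq:mainD}
\E\big[\norm{\wh\mu^{(\wh t)}-\mu}^2\big]\le(1+C\eps)\inf_{t\ge0}\cR_t+C'\delta^2\lambda_1^{-2}.
\end{equation}
In all cases, $P(T>t_k)\le2\exp(-2^k/32)$ whenever $B_{t_k}^2\le\eps^2V_{t_k}/(2\Lambda)$.
\end{theorem}

\begin{proof}
Fix $u\ge0$ and put $u'=T\wedge u$. By definition $U_{\wh t}-U_{u'}\le6\Pi_{u'}-6\Pi_{\wh t}$. Inserting this into \eqref{eq:crit} gives
\[
(1-C\eps)\cR_{\wh t}+4\Pi_{\wh t}\le(1+C\eps)\cR_{u'}+8\Pi_u+\Xi .
\]
With \eqref{eq:loss} we obtain $\cL_{\wh t}\le(1+C\eps)\cR_{u'}+C\Pi_u+C\Xi$. Taking expectations and using Proposition \ref{prop:stop} proves \eqref{eq:main}. Lemma \ref{lem:D} gives \eqref{eq:mainD}. Finally, \eqref{eq:weights} implies $b_k\le\Lambda\eps^{-2}B_{t_k}^2/V_{t_k}$, so the last claim follows from Proposition \ref{prop:stop}.
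\end{proof}

It is known that severely ill-posed problems carry an extra price for adaptation, see \cite{G}. The following two-point argument, in the style of Brown and Low \cite{BL}, shows that $\Pi_t$ can have the right order.

\begin{example}
Let $\delta=1$ and $\lambda_i^2=2^{-i}$, and use the truncated SVD filters, linearly interpolated. Let $\widetilde\mu$ be any estimator with $\E_0\norm{\widetilde\mu}^2\le\Gamma$, where $\Gamma$ does not depend on $D$. Let $\mu$ have the single nonzero coordinate $\mu_D=(D2^{D-1})^{1/2}$. The Cauchy--Schwarz and Markov inequalities give
\[
P_\mu(\widetilde\mu_D>\mu_D/2)^2\le e^{D/2}P_0(\widetilde\mu_D>\mu_D/2)\le8\Gamma e^{D/2}2^{-D}\to0 .
\]
Hence $\E_\mu\norm{\widetilde\mu-\mu}^2\gtrsim D2^D\asymp\Pi_D$ for fixed $\eps$, whereas $\cR_D\le2^{D+1}$. So no estimator satisfies \eqref{eq:ideal} uniformly over all spectra.
\end{example}

\subsection{Consequences under Assumption (H)}\label{sec:H}

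In this subsection, implied constants depend on $\eps$ and on the constants in Theorem \ref{thm:BHR}.

\begin{theorem}\label{thm:H}
Under {\bf(H)} we have for every $\mu$
\[
\E\big[\norm{\wh\mu^{(T)}-\mu}^2\big]\lesssim\cR_{\ts},\qquad\E\big[(T\wedge\lambda_D^{-1})^2\big]\lesssim\ts^2 .
\]
\end{theorem}

\begin{proof}
By construction, $V_{t_1,\lambda}\le2\Lambda\eps^{-2}\sqrt D\delta^2$ and $V_{t_{k+1},\lambda}\le2V_{t_k,\lambda}$. Hence $\bar V_k=V_{t_k\vee\ts}$ satisfies $\bar V_1\lesssim V_{\ts}$ and $\bar V_{k+1}\lesssim\bar V_k$ by \eqref{eq:transfer}. Let $k^\ast\le\infty$ be the first $k$ with $V_{t_k}>2\Lambda\eps^{-2}V_{\ts}$. Then $\bar V_k\lesssim V_{\ts}$ for all finite $k\le k^\ast$. For $k\ge k^\ast$ we have $B_{t_k}^2\le B_{\ts}^2\le V_{\ts}$, so the tail bound of Theorem \ref{thm:main} applies. It is summable against the geometric growth of $\bar V_k$, and therefore
\[
\E V_T\lesssim V_{\ts}.
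\]
Since $\cR_T\le\cR_{T\wedge\ts}+V_T$, Proposition \ref{prop:stop} gives $\E\cR_T\lesssim\cR_{\ts}$. The first claim follows from \eqref{eq:loss} with $u=\ts$, Lemma \ref{lem:D} and $\bar\delta^2\le\lambda_1^{-2}V_{t_\circ,\lambda}\le V_{\ts}$. On $\{T\ge\ts\}$, \eqref{eq:transfer} yields
$(T\wedge\lambda_D^{-1})^2\lesssim V_T/V_{\ts,\lambda}\lesssim\ts^2V_T/V_{\ts}$, which proves the second.
\end{proof}

The truncation at $\lambda_D^{-1}$ concerns only times at which the variance is already of maximal order. For exponentially converging filters the undamped rule of \cite{BHR} also works for all signals. This parallels the quasi-optimality of the deterministic discrepancy principle for such methods, see Raus and H\"amarik \cite{RH}.

\begin{proposition}\label{prop:dp}
Assume {\bf(H)} and
\begin{equation}\label{eq:exp}
t\lambda(1-g(t,\lambda))\le C_g(1-g(t',\lambda))\quad\text{for }t\ge2t'\ge2t_\circ,\ \lambda\in(0,1].
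\end{equation}
Then $\tw\lesssim\ts$ and $\E[\cL_{\tau_{\rm dp}}]\lesssim\cR_{\ts}$ for every $\mu$, with constants depending also on $C_g$.
\end{proposition}

\begin{proof}
For $t=K\ts$ with $K\ge2$, \eqref{eq:exp} and \eqref{eq:transfer} give
\[
B_{t,\lambda}^2\le C_g^2t^{-2}B_{\ts}^2\le C_g^2t^{-2}V_{\ts}\lesssim K^{-2}V_{\ts,\lambda}\le K^{-2}V_{t,\lambda}.
\]
So $\tw\le K\ts$ for a large constant $K$. By \eqref{eq:transfer}, the second bound in \eqref{eq:BHR} is then at most a constant times $V_{K\ts}$, and $V_{K\ts}\lesssim V_{\ts}$ by \eqref{eq:R3}.
\end{proof}

Condition \eqref{eq:exp} holds whenever $1-g(t,\lambda)=e^{-t^2h(\lambda)}$ for $t\ge1$ with $h(\lambda)\gtrsim\lambda^2$. This covers the Landweber, Showalter and iterated Tikhonov filters of \cite[Example 2.4]{BHR}. In particular, the restriction on the signal in \cite[Corollary 4.1]{BHR} can be removed.

\section{The exact barrier for the Landweber method}\label{sec:LW}

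We now index the path \eqref{eq:LW} by the number of iterations. With $x_i=\lambda_i^2$ we have $\gamma_i^{(m)}=1-(1-x_i)^m$, interpolated linearly between integers. We assume
\begin{equation}\label{eq:PSD}
C_A^{-1}i^{-p}\le\lambda_i\le C_Ai^{-p},\qquad i=1,\dots,D,
\end{equation}
for some $p>0$, so that {\bf(D)} holds. Implied constants now depend only on $p$ and $C_A$. We have $\gamma_i^{(m)}\asymp\min(1,mx_i)$ and $V_{km}\le k^2V_m$ for integers $k,m\ge1$. For $p>1/2$ it follows that
\begin{equation}\label{eq:Vm}
V_m\asymp\delta^2\min(m^{1+1/(2p)},D^{2p+1}).
\end{equation}

Let $\varrho_m=Y-\A\wh\mu^{(m)}$. The \emph{residual filtration} is
\[
\cG_m=\sigma\big(\langle\varrho_j,\varrho_k\rangle:j,k\le m\big)=\sigma\Big(\sum_iP(x_i)Y_i^2:P\text{ polynomial},\ \deg P\le2m\Big).
\]
It contains the norms of all residuals and iterates up to step $m$. Put $m_{\mathfrak s}=\min\{m\ge0:B_m^2\le V_m\}$ and
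\[
m_\ast=\lceil D^\alpha\rceil,\qquad
\alpha=\frac{p(2p-1)}{(p+1)(4p-1)}\ \text{ if }p>\tfrac12,\qquad\alpha=0\ \text{ if }p\le\tfrac12 .
\]

\begin{theorem}\label{thm:upper}
Under \eqref{eq:PSD} there are a $\cG$-stopping time $\tau$ and a $\cG_\tau$-measurable index $\wh m\le\tau$ such that, for all $\mu$,
\begin{align}
\E\big[\norm{\wh\mu^{(\tau)}-\mu}^2\big]&\le(1+C\eps)\inf_{m\in\mathbb N_0}\cR_m+C'V_{m_\ast},\label{eq:up1}\\
\E\big[\norm{\wh\mu^{(\wh m)}-\mu}^2\big]&\le(1+C\eps)\inf_{m\in\mathbb N_0}\cR_m+C'\delta^2,\label{eq:up2}\\
\E[\tau]&\le C'(m_{\mathfrak s}+m_\ast).\label{eq:up3}
\end{align}
The constant $C'$ depends only on $\eps$, $p$ and $C_A$.
\end{theorem}

\begin{theorem}\label{thm:lower}
Let $\lambda_i=i^{-p}$ with $p>1/2$, and let $\Gamma\ge1$. There are $c>0$ and $D_0$, depending only on $p$ and $\Gamma$, with the following property. If $D\ge D_0$, $\tau$ is a $\cG$-stopping time and $\wh m\le\tau$ is any data-dependent index with
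\begin{equation}\label{eq:hyp}
\E_\mu\big[\norm{\wh\mu^{(\wh m)}-\mu}^2\big]\le\Gamma\inf_{m\in\mathbb N_0}\cR_m+c\,\delta^2D^{p+1/2}\quad\text{for all }\mu,
\end{equation}
then
\[
P_0(\tau>cm_\ast)\ge\tfrac12\qquad\text{and}\qquad\E_0\big[\norm{\wh\mu^{(\tau)}}^2\big]\ge cV_{m_\ast}.
\]
\end{theorem}

At $\mu=0$ both $m_{\mathfrak s}$ and $\inf_m\cR_m$ vanish. Hence, for $p>1/2$, the terms $V_{m_\ast}$ in \eqref{eq:up1} and $m_\ast$ in \eqref{eq:up3} are of optimal order over the class \eqref{eq:PSD}. In particular, \eqref{eq:ideal} is impossible for $\cG$-stopping times and becomes possible if an earlier iterate may be returned.

\begin{example}
Take $p=1$, $D\asymp\delta^{-2/3}$ and signals with $\sum_ii^{2\beta}\mu_i^2\le1$. The oracle attains the minimax rate $\delta^{4\beta/(2\beta+3)}$, and \cite[Corollary 3.7]{BHR} gives this rate for $\tau_{\rm dp}$ when $\beta\le3/2$. Here $V_{m_\ast}\asymp\delta^{11/6}$. So $\tau$ attains the rate for $\beta\le33/2$, and $\wh m$ attains it for every $\beta$.
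\end{example}

In the proofs we take $\delta=1$. For $p>1/2$ we write
\begin{equation}\label{eq:J}
J_\ast=D^{\alpha(1+1/p)}=D^{\frac{2p-1}{4p-1}},\qquad\text{so that}\qquad(\sqrt D/J_\ast)^{2p-1}=\sqrt{J_\ast}.
\end{equation}
The exponent can be understood as follows. A component at index $j$ is worth recovering when $x_j\mu_j^2\gg j$, and the plain residual detects it when $j\gtrsim\sqrt D$. Polynomials of degree $m$ resolve the spectrum down to the index $J=m^{1+1/p}$. Beyond $J$ they provide the weight $(J/j)^{2p}$ at noise level $\sqrt J$. The two ranges meet when $j(J/j)^{2p}\ge\sqrt J$ at $j=\sqrt D$, that is, when $J\ge J_\ast$.

\subsection{Construction of the stopping time}

We need polynomial weights for the test \eqref{eq:T}. The next lemma is proved in Appendix \ref{app:weights}.

\begin{lemma}\label{lem:weights}
Put $\vartheta=1/(4\max(p,1))$. There is a function $F$ with $V_m\lesssim F(m)$ and $F(m)/m$ nondecreasing for which the following holds. For all integers $d\ge m_\ast$ and $d\le m\le d^{p+1}$ there is a polynomial $q$ of degree at most $2d$ such that, for all $i$ and $u\ge m$,
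\begin{align}
q(x_i)&\ge(1-x_i)^m\,v_i^{(u)}/V_u,\label{eq:q1}\\
x_i(1-x_i)^{m/2}q(x_i)&\lesssim1/F(m),\label{eq:q2}\\
\textstyle\sum_j(1-x_j)^{2m}q(x_j)^2&\lesssim(m_\ast/d)^{2\vartheta}.\label{eq:q3}
\end{align}
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm:upper}]
We use two integers depending only on $\eps,p,C_A$. The first, $K\ge16$, is fixed in Step 4. The second, $N$, is sufficiently large given $K$. Put $d_k=2^kNm_\ast$ for $k\ge0$, and take the checkpoints $t_k=Kd_k$ for $k\ge1$. For large $N$ we have $t_k\le d_k^{p+1}$.

{\it Step 1: extrapolation.} High powers are well approximated by polynomials of low degree \cite{NR}. We need a version with small relative error on the spectrum. For a polynomial $P$, let $I_dP$ be its Hermite interpolant of degree less than $2d$ at the nodes $x_1,\dots,x_d$ and $d$ copies of $0$, where $x_i=0$ for $i>D$. The error vanishes at $x_i$ for $i\le d$. For $P(x)=(1-x)^l$ and $i>d$, the remainder formula bounds it by $\binom l{2d}x_i^d\le2^lx_i^d$.

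We have $U_m=V_m-\sum_iP_m(x_i)(Y_i^2-1)$ with
\[
P_m(x)=\sum_{l=0}^{2m-1}(1-x)^l-\frac1Q\sum_{l=0}^{2Qm-1}(1-x)^l .
\]
All coefficients of $P_m$ in powers of $1-x$ lie in $[-1,1]$. So for $P=P_m$, and also for $P=(1-x)^m$, the error at $x_i$ is at most $4^{Qm}x_i^d\,{\bf 1}(i>d)$.

Put $e_i=(4^{(Q+1)K}x_i)^{d_0}{\bf 1}(i>d_0)$. By \eqref{eq:PSD}, $\sum_ie_i\le\eps/2$ for large $N$. In particular $4^{(Q+1)K}x_i<1$ and $(1-x_i)^2\ge1/4$ for $i>d_0$. For both choices of $P$, all $d\ge d_0$ and all $m\le Kd$, we conclude that
\begin{equation}\label{eq:extra}
\abs{(I_dP-P)(x_i)}\le e_i(1-x_i)^{2m},\qquad i=1,\dots,D.
\end{equation}
Define $U_m^{(k)}$ like $U_m$, with $I_{d_k}P_m$ in place of $P_m$. It is $\cG_{d_k}$-measurable. By \eqref{eq:extra} and $Y_i^2\le2\mu_i^2+2\xi_i^2$,
\begin{equation}\label{eq:Uk}
\abs{U_m^{(k)}-U_m}\le\eps B_m^2+\zeta\quad\text{for all $k$ and }m\le t_k,
\end{equation}
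where $\zeta=\sum_ie_i(2\xi_i^2+1)$ has mean at most $1$.

{\it Step 2: the rule.} Let $q_k$ be the polynomial of Lemma \ref{lem:weights} for $(d,m)=(d_k,t_k)$, and put
\[
w_i^{(k)}=2\eps^{-2}q_k(x_i)\,\big(I_{d_k}(1-x)^{t_k}\big)(x_i).
\]
By \eqref{eq:extra}, $w_i^{(k)}$ lies between $1$ and $3$ times $\eps^{-2}q_k(x_i)(1-x_i)^{t_k}$. Thus \eqref{eq:q1} gives \eqref{W1}. For large $N$, \eqref{eq:q3} gives \eqref{W2} with $\omega_k=(2^\vartheta-1)2^{-\vartheta k}$. The weight is a polynomial in $x_i$ of degree at most $4d_k$, so $S_k$ is $\cG_{2d_k}$-measurable.

Define $\wh k$ and $T$ by \eqref{eq:T}. Then $\sigma=2d_{\wh k}$ is a $\cG$-stopping time. The smallest minimiser $\wh m$ of $U_m^{(\wh k)}$ over the integers $0\le m\le T$ is $\cG_\sigma$-measurable. Therefore
\[
\tau=\sigma\vee\wh m
\]
is a $\cG$-stopping time.

{\it Step 3: the risk at $\wh m$.} Fix an integer $u\ge0$. Apply \eqref{eq:crit} to the pair $(\wh m,T\wedge u)$, bound the difference of the criteria by \eqref{eq:Uk}, and use $\Pi_t\le\eps V_t+C'$ from Lemma \ref{lem:D}. This gives
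\[
\cR_{\wh m}\le(1+C\eps)\cR_{T\wedge u}+C(\Xi+\zeta)+C' .
\]
By Proposition \ref{prop:stop} and $\E\Xi\le C\eps\cR_u+C'$,
\begin{equation}\label{eq:Rm}
\E\cR_{\wh m}\le(1+C\eps)\cR_u+C'.
\end{equation}
Now \eqref{eq:up2} follows from \eqref{eq:loss} and Lemma \ref{lem:D}.

{\it Step 4: the cost of waiting until $\sigma$.} By \eqref{eq:q2} and $t_k/2\ge8d_k$ we have $b_k\lesssim\eps^{-2}B_{4d_k}^2/F(t_k)$. Also $V_{4d_k}\lesssim F(4d_k)\le4F(t_k)/K$. The implied constants do not depend on $K$ or $N$, so we can fix $K$ such that
\[
b_kV_{4d_k}\le\tfrac\eps2B_{4d_k}^2\quad\text{for all }k\ge1 .
\]
Let $E=\{V_\sigma>\eps B_\sigma^2\}$. On $\{\wh k=k+1\}$ we have $\sigma=4d_k$, so $E$ can occur there only if $b_k\le1/2$. Proposition \ref{prop:stop} gives $P(E,\,\wh k=k+1)\le2e^{-1/(32\omega_k)}$, whence $\E[4^{\wh k}{\bf 1}_E]\le C'$. Since $\sigma=2^{\wh k+1}Nm_\ast$, we obtain
\[
\E[V_\sigma{\bf 1}_E]\le C'V_{m_\ast},\qquad\E[\sigma{\bf 1}_E]\le C'm_\ast .
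\]
If $\tau\ne\wh m$, then $\tau=\sigma$ and $B_\sigma\le B_{\wh m}$. So in all cases $\cR_\tau\le(1+\eps)\cR_{\wh m}+V_\sigma{\bf 1}_E$. Together with \eqref{eq:Rm}, \eqref{eq:loss} and Lemma \ref{lem:D} this proves \eqref{eq:up1}. Outside $E$ we have $0<V_\sigma<B_\sigma^2$ and hence $\sigma<m_{\mathfrak s}$. As $\tau\le K\sigma$, \eqref{eq:up3} follows.
\end{proof}

\subsection{The lower bound}

For the truncated SVD, the residuals reveal only one statistic of the unprocessed coefficients \cite{BHR2}. Here they reveal $2m+1$ moments. We match all of them at once by redistributing the energy of the signal over the noise coordinates.

\begin{proposition}\label{prop:TV}
Let $\lambda_i=i^{-p}$, $p>1/2$ and $\delta=1$. There are constants $C_1,C_2$, depending only on $p$, such that the following holds. Let $m\ge1$, $J=C_1(4m)^{1+1/p}$ and $2^{1/p}J\le j\le D/2$. If $\mu$ has the single nonzero coordinate $\mu_j=(b/x_j)^{1/2}$ with $b\ge1$, then
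\[
\sup_{E\in\cG_m}\abs{P_\mu(E)-P_0(E)}\le\tfrac18+C_2\,b\,\big(D^{-1/2}+J^{2p-1/2}j^{-2p}\big).
\]
\end{proposition}

\begin{proof}
{\it Step 1: reduction to a quadrature formula.} We split off a smooth component of the noise, as in Nummelin \cite{Nu}. The $\chi_1^2$-density is at least $f/20$, where $f(w)=2\sin^2(\pi w){\bf 1}_{[1,2]}(w)$. For $i\ne j$ we may thus write $\xi_i^2=\chi_iW_i+(1-\chi_i)W_i'$ with independent variables, where $\chi_i$ is Bernoulli$(1/20)$ and $W_i$ has density $f$. Call $i$ \emph{active} if $\chi_i=1$.

Suppose that on an event $\Omega$ determined by $\chi$ we have a vector $h=h(\chi)$, supported on active indices, with
\begin{equation}\label{eq:quad}
\sum_ih_iP(x_i)=P(x_j)\quad\text{whenever }\deg P\le2m .
\end{equation}
Passing from $0$ to $\mu$ adds $\Delta=b+2\sqrt b\,\xi_j$ to $Y_j^2$. By \eqref{eq:quad}, this has the same effect on the generators of $\cG_m$ as replacing $W$ by $W+\Delta h$. Condition on $\chi$, $W'$ and $\xi_j$. We have $\norm{\sqrt f(\cdot-y)-\sqrt f}_{L^2}\le\pi\abs y$, and squared Hellinger distances are subadditive over products. So the total variation distance between the laws of $W$ and $W+\Delta h$ is at most $\pi\abs\Delta\norm h$. Since $\E\abs\Delta\le3b$ and $\Delta$ is independent of $\chi$, it suffices to achieve
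\begin{equation}\label{eq:goal}
P(\Omega^c)\le\tfrac18,\qquad\E\big[\norm h^2{\bf 1}_\Omega\big]\lesssim D^{-1}+z^2/J,\qquad z:=(J/j)^{2p}\le\tfrac14 .
\end{equation}

{\it Step 2: the nodes.} Put $M=4m$ and $\eta=(2-1/p)/84$, and define the cells
\[
I_0=\{i:D/2<i\le D\},\qquad I_k=\{i:\abs{(J/i)^p-k}\le\eta\},\quad k=1,\dots,M .
\]
They are disjoint and do not contain $j$. For $k\ge1$, the cell $I_k$ consists of the integers in an interval of length at least $\eta p^{-1}Jk^{-1-1/p}$. For large $C_1$ we therefore have
\[
\abs{I_k}\ge\frac\eta{2p}Jk^{-1-1/p}\ge\frac{\eta C_1}{2p}\,\frac Mk,\qquad\abs{I_0}\ge D/2\ge C_1 .
\]
Call $I_k$ \emph{good} if it has at least $\abs{I_k}/40$ active indices. By Chernoff's bound this fails with probability $\pi_k\le e^{-\abs{I_k}/160}$. We choose $C_1$ so large that $\pi_0\le1/16$ and $\pi_k\le(k/M)^4/32$ for $k\ge1$. Let $G=\{k\ge1:I_k\text{ is good}\}$, and let $\Omega$ be the event that $I_0$ is good and $\abs G\ge M/2$. Markov's inequality gives $P(\Omega^c)\le1/8$.

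On $\Omega$, choose one active index $i_k$ in each good cell and put $z_k=J^{2p}x_{i_k}$. There are at least $2m+1$ nodes. Lagrange interpolation gives $P(x_j)=\sum_k\ell_kP(x_{i_k})$ for $\deg P\le2m$, where
\[
\ell_k=\prod_{l\in(G\cup\{0\})\setminus\{k\}}\frac{z-z_l}{z_k-z_l}.
\]
Averaging this formula over all choices of the $i_k$ yields a vector $h$ with \eqref{eq:quad} and
\begin{equation}\label{eq:h}
\norm h^2\le\sum_{k\in G\cup\{0\}}\frac{40}{\abs{I_k}}\max\ell_k^2,
\end{equation}
the maximum being taken over these choices.

{\it Step 3: the coefficients.} Since $z_0<z<z_l$ for $l\ge1$, we have $0\le\ell_0\le1$. For $k\in G$,
\[
\abs{\ell_k}\lesssim zk^{-2}\prod_{l\in G\setminus\{k\}}\abs{1-z_k/z_l}^{-1}.
\]
We compare with the nodes $z_l=l^2$. For $\abs{y-k}\le\eta$ and $\abs{y'-l}\le\eta$, the absolute values of the two partial derivatives of $\log\abs{1-(y/y')^2}$ sum to
\[
\frac{2y}{y'\abs{y'-y}}\le\frac{7k}{l\abs{l-k}} .
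\]
Since $\sum_{l\ne k}k/(l\abs{l-k})\le3(1+\log k)$, we get
\[
\abs{\ell_k}\lesssim zk^{-2+21\eta}\,\Theta_k(G),\qquad\Theta_k(G):=\prod_{l\in G\setminus\{k\}}\abs{1-k^2/l^2}^{-1}.
\]
If all cells are good, the product is explicit:
\[
\Theta_k(\{1,\dots,M\})=\frac{2(M!)^2}{(M-k)!\,(M+k)!}\le2e^{-k^2/(2M)}.
\]
Deleting an index $l\ne k$ multiplies it by $\abs{1-k^2/l^2}$. This factor is at most $1$ for $l>k$ and at most $k^2/l^2$ for $l<k$. The cells are independent, so
\[
\E\big[\Theta_k(G)^2\big]\le4e^{-k^2/M}\prod_{l<k}\Big(1+\pi_l\frac{k^4}{l^4}\Big)\le4\exp\Big(-\frac{k^2}M+\frac{k^5}{32M^4}\Big)\le4 .
\]
Inserting these bounds into \eqref{eq:h} gives
\[
\E\big[\norm h^2{\bf 1}_\Omega\big]\lesssim D^{-1}+\frac{z^2}J\sum_{k\ge1}k^{-3+1/p+42\eta}.
\]
The series converges because $42\eta<2-1/p$. This proves \eqref{eq:goal}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lower}]
We choose in turn a large $N\ge8$ and small $c_1,c_2>0$, and take $D$ large. Put
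\[
j=\lceil c_1\sqrt D\rceil,\qquad m=\lceil c_2D^\alpha\rceil,\qquad b=Nj,
\]
and let $\mu$ be as in Proposition \ref{prop:TV}, so that $\mu_j^2=Nj^{2p+1}$. At the iteration $u=\lceil j^{2p}\log N\rceil$ we have $B_u^2\le j^{2p+1}$ and, by \eqref{eq:Vm}, $V_u\lesssim j^{2p+1}\log^2N$. We can therefore fix $N=N(p,\Gamma)$ such that, whenever $c\le c_1^{2p+1}$, the right-hand side of \eqref{eq:hyp} at this $\mu$ is smaller than $\mu_j^2/32$.

We have $J\le C_1(8c_2)^{1+1/p}J_\ast=o(\sqrt D)$, so Proposition \ref{prop:TV} applies. By \eqref{eq:J} its bound is at most
\[
\tfrac18+C_2N\big(2c_1+c_1^{1-2p}(J/J_\ast)^{2p-1/2}\big).
\]
We fix $c_1$ and then $c_2$ so that this is at most $1/4$.

Suppose $P_0(\tau\le m)\ge1/2$. Then $P_\mu(\tau\le m)\ge1/4$, and the event $\{\tau\le m,\ \abs{\xi_j}\le\sqrt b\}$ has $P_\mu$-probability at least $1/8$. Since $\alpha<p$, we have $\gamma_j^{(m)}\le mx_j\le1/4$ for large $D$. On that event $\abs{\wh\mu_j^{(\wh m)}}\le\mu_j/2$. The risk is thus at least $\mu_j^2/32$, which contradicts \eqref{eq:hyp}. Hence $P_0(\tau>m)>1/2$.

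Under $P_0$ the loss $\cL_t$ is nondecreasing in $t$. Since $v_i^{(m)}\le m$, the variance of $\cL_m$ is at most $2mV_m=o(V_m^2)$. So $P_0(\cL_m\ge V_m/2)\ge3/4$ for large $D$, and $\E_0\cL_\tau\ge V_m/8$. By \eqref{eq:Vm}, both assertions follow for small $c$.
\end{proof}

Theorem \ref{thm:lower} does not extend to every spectrum satisfying \eqref{eq:PSD}. Such a spectrum may have only $O(\log D)$ distinct values, and then $\cG_m$ stops growing after $O(\log D)$ steps. We have not determined the barrier for an arbitrary individual spectrum.

\section{Appendix}

\subsection{Proof of Lemma \ref{lem:conc}}\label{app:conc}

The argument is the usual one, compare Laurent and Massart \cite{LM}. For $\abs\theta\le1/(4v)$,
\begin{align*}
\log\E e^{\theta(X-\E X)}&=\sum_i\Big(\frac{2\theta^2\sigma_i^2c_i^2}{1-2\theta\sigma_i^2}-\tfrac12\log(1-2\theta\sigma_i^2)-\theta\sigma_i^2\Big)\\
&\le4\theta^2v\sum_ic_i^2+2\theta^2\sum_i\sigma_i^4 .
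\end{align*}
For $\abs\theta=\eta/(4v)$ this is at most $\abs\theta\eta\E X$. Markov's inequality and integration of the two tails give (a). For (b), take $\sigma_i^2=w_i$, $\sum_ic_i^2=\E S$, $v=\omega$ and $\abs\theta=1/(8\omega)$. The bound is then at most $\frac12\abs\theta\E S+1/32$, and Markov's inequality applies again.\qed

\subsection{Proof of Lemma \ref{lem:weights}}\label{app:weights}

It suffices to obtain \eqref{eq:q1} up to a constant factor. By Lemma \ref{lem:D}, $v_i^{(u)}/V_u\lesssim1/i$.

\subsubsection*{The case $p>1/2$}
Put $F(m)=m^{1+1/(2p)}$, $n=m^{1/(2p)}$ and $J=d^{1+1/p}$. The hypotheses give $n^2\le J$ and $J_\ast\le J$.

We first construct, for each real $j\in[1,J]$, a polynomial $\varphi_j$ of degree at most $2d$ with
\begin{equation}\label{eq:phi}
\varphi_j(x_i)\asymp\min\big(1,(j/i)^{2p}\big),\qquad i=1,\dots,D.
\end{equation}
As in the classical analysis of conjugate gradients \cite{Ha}, we annihilate the largest eigenvalues and use a Chebyshev-type polynomial on the others. For $N\ge2$ the Fej\'er kernel defines a polynomial $\Phi_N$ of degree $N-1$ through
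\[
\Phi_N(\sin^2\theta)=\Big(\frac{\sin N\theta}{N\sin\theta}\Big)^2=1-\frac2{N^2}\sum_{0\le l,l'<N}\sin^2((l-l')\theta).
\]
On $[0,1]$ it takes values in $[0,1]$, and $1-\Phi_N(y)\asymp\min(1,N^2y)$. For $\theta\le\pi/(2N)$ this follows from the second expression. For $\pi/(2N)\le\theta\le\pi/2$ the first expression is at most $1/2$. With $k=\lceil j^{p/(p+1)}\rceil\le d$, set
\[
\varphi_j(x)=1-\Phi_{k+1}\big(C_A^{-2}k^{2p}x\big)\prod_{l\le k\wedge D}(1-x/x_l).
\]
For $i\le k$ we have $\varphi_j(x_i)=1$ and $i\le2j$. For $i>k$ all factors lie in $[0,1]$ and $\sum_{l\le k}x_l^{-1}\lesssim k^{2p+1}$, so that $\varphi_j(x_i)\asymp\min(1,k^{2p+2}x_i)$. Since $k^{2p+2}\asymp j^{2p}$, \eqref{eq:phi} follows. In particular $\sum_i\varphi_j(x_i)^2\lesssim j$.

Now put $H=\sqrt D\,J/J_\ast\ge J$ and
\[
q=\sum_{\substack{j\in\{n,2n,4n,\dots\}\\ j\le J}}\frac{\varphi_j}j+\frac{\sqrt{J_\ast}}J\varphi_J+\frac1H .
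\]
We claim that $q(x_i)\gtrsim1/(i\vee n)$. For $i\le J$ use the term with $j\le i\vee n<2j$, and for $i>H$ use the constant term. For $J<i\le H$ the middle term is at least of order $\sqrt{J_\ast}(J/H)^{2p-1}/i$, which equals $1/i$ by \eqref{eq:J}. As $(1-x_i)^m\lesssim\min(1,i/n)$, the claim gives \eqref{eq:q1}.

Next, $q(x_i)\lesssim n^{-1}+J^{-1/2}\lesssim n^{-1}$ and $x(1-x)^{m/2}\lesssim1/m$, which gives \eqref{eq:q2}. Finally, the triangle inequality yields
\[
\Big(\sum_iq(x_i)^2\Big)^{1/2}\lesssim n^{-1/2}+(J_\ast/J)^{1/2}+J_\ast/J\lesssim(m_\ast/d)^{1/(4p)},
\]
which implies \eqref{eq:q3}.

\subsubsection*{The case $p\le1/2$}
The ratio $\gamma_j^{(u)}/x_j$ is nondecreasing in $j$, so $v_j^{(u)}\ge x_jv_i^{(u)}/x_i$ for $j\ge i$. Together with $v_i^{(u)}/V_u\lesssim1/i$ this gives
\[
\frac{v_i^{(u)}}{V_u}\lesssim\frac{x_i}{ix_i+\sum_{j\ge i}x_j}\asymp
\begin{cases}x_iD^{2p-1},&p<1/2,\\ x_i/\log(eD/i),&p=1/2.\end{cases}
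\]

For $p<1/2$ take $q(x)=xD^{2p-1}$ and $F(m)=m^2D^{1-2p}$. Then $V_m\le m^2\sum_ix_i\lesssim F(m)$, and \eqref{eq:q1} holds. The bound $x^2(1-x)^{m/2}\lesssim m^{-2}$ gives \eqref{eq:q2}. The sum in \eqref{eq:q3} is at most $m^{-1}D^{4p-2}\sum_ix_i\lesssim m^{-1}$.

For $p=1/2$ put $\ell=\log(e+D/m)$ and $H=D^{3/4}m^{1/4}$, and take
\[
q(x)=x/\ell+{\bf 1}(m\le D)/H,\qquad F(m)=m^2\ell .
\]
Then $V_m\lesssim\sum_i\min(i,m^2/i)\lesssim F(m)$, and $F(m)/m$ is nondecreasing. If $m>D$ or $i\le H$, then $\log(eD/i)\gtrsim\ell$. Otherwise $x_i\lesssim1/H$. This proves \eqref{eq:q1}. For $m\le D$ we have $H\gtrsim m\ell$, so \eqref{eq:q2} holds in both cases. The sum in \eqref{eq:q3} is at most of order $\sum_i\min(m^{-2},i^{-2})+D/H^2\lesssim m^{-1/2}$. Since $m\ge d$ and $m_\ast=1$, the proof is complete.\qed

\end{document}
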